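\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Claim}{Claim}
\newtheorem{Problem}{Problem}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Decompositions into the optimal number of forests\\ of maximum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Linear Arboricity Conjecture asserts that every graph of maximum degree $\Delta$ decomposes into $\lceil(\Delta+1)/2\rceil$ forests of maximum degree at most $2$. We show that, for large $\Delta$, every such graph decomposes into $\lceil\Delta/2\rceil+1$ forests of maximum degree at most $3$. For even $\Delta$ this is exactly the conjectured number of forests, and a regular graph needs this many even if their degrees are unrestricted. We also show that, for every $\Delta$, the conjectured number of forests can be attained with degrees bounded by an absolute constant. Before this, the best known bound on the degrees was $O(\log\Delta)$.
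\end{abstract}

\section{Introduction}
Graphs in this paper are finite and, unless we say otherwise, simple. A graph \emph{decomposes} into subgraphs $T_1,\ldots,T_k$ if each of its edges lies in exactly one of them. We ask how small the degrees of the parts can be when a graph is decomposed into as few forests as possible.

Without a degree restriction, the number of forests is given by the theorem of Nash-Williams \cite{nash}. In particular, $\lceil(\Delta+1)/2\rceil$ forests suffice for every graph of maximum degree $\Delta$, and a $\Delta$-regular graph with $\Delta\geq1$ has too many edges for any smaller number. For \emph{linear forests}, that is, forests of maximum degree at most $2$, no comparable characterization is expected. Recognizing the unions of two linear forests is NP-complete \cite{peroche}. Campbell, H\"orsch and Moore \cite{chm} showed that it remains so under almost all bounds on the lengths of the paths, and Banerjee et al.\ \cite{banerjee} treated the remaining cases.

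Nevertheless, it is believed that for regular graphs the restriction to linear forests costs nothing. The Linear Arboricity Conjecture of Akiyama, Exoo and Harary \cite{aeh} states that every graph of maximum degree $\Delta$ decomposes into $\lceil(\Delta+1)/2\rceil$ linear forests. It is known for $\Delta\leq6$ and $\Delta\in\{8,10\}$, and for even $\Delta$ when the girth is at least linear in $\Delta$ \cite{alon,mishra}. For cubic graphs, Thomassen \cite{thomassen} showed that paths of length at most $5$ suffice.

Most work on the general case keeps the degree bound and allows additional forests. Alon \cite{alon} proved that $\Delta/2+o(\Delta)$ linear forests suffice. After improvements by Alon and Spencer \cite{as} and by Ferber, Fox and Jain \cite{ffj}, the error term was reduced to $O(\sqrt\Delta\log^4\Delta)$ by Lang and Postle \cite{lp}. Christoph et al.\ \cite{christoph} obtained the error term $O(\log n)$ for graphs on $n$ vertices.

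We take the other route, which keeps the number of forests and allows larger degrees. It was proposed by Knor \cite{knor}, who bounded the degrees by about $\Delta/2$. Truszczy\'nski \cite{trusz} made a general conjecture on forests of maximum degree at most $t$. For regular graphs it predicts that, whatever the value of $t\geq2$, no additional forest is needed. The best bound we know of comes from a theorem of H\"orsch \cite{hoersch}: a multigraph that decomposes into $k$ spanning trees has such a decomposition in which the degrees of each vertex in the different trees differ by at most $22\log k$. Joining every component of every forest to a new vertex, one obtains $\lceil(\Delta+1)/2\rceil$ forests of maximum degree $O(\log\Delta)$.

Our main result comes within one of the conjectured degree.

\begin{Theorem}\label{three}
For every $\varepsilon>0$ there is a $\Delta_0$ such that every graph of maximum degree $\Delta\geq\Delta_0$ decomposes into $\lceil\Delta/2\rceil+1$ forests of maximum degree at most $3$. Moreover, the forests can be chosen so that each vertex has degree $3$ in at most $\varepsilon\Delta$ of them.
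\end{Theorem}

For even $\Delta$, the number of forests is optimal, and replacing $3$ by $2$ would give the Linear Arboricity Conjecture for that value of $\Delta$. Theorem \ref{three} therefore confirms Truszczy\'nski's conjecture for all simple regular graphs of large even degree and all $t\geq3$. The number of forests has no error term, and there is no assumption on the order or the girth of the graph.

For odd $\Delta$, Theorem \ref{three} uses one forest more than conjectured. This case is more rigid: in $K_{\Delta+1}$, each of the $(\Delta+1)/2$ forests has to be a spanning tree. We attain the optimal number here at the price of a larger constant.

\begin{Theorem}\label{constant}
There is an absolute constant $c$ such that, for every $\Delta$, every graph of maximum degree $\Delta$ decomposes into $\lceil(\Delta+1)/2\rceil$ forests of maximum degree at most $c$.
\end{Theorem}

Both proofs choose, for each future forest, a \emph{host graph} of small maximum degree. The hosts overlap and contain cycles. We construct them at random, together with a way of sharing every edge fractionally among its hosts. If no host is too dense anywhere with respect to these shares, then the matroid partition theorem finds the forests inside the hosts. All random choices are local, and the exact count of forests is left to the matroid argument.

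Section \ref{tools} contains the fractional criterion and the probabilistic tools. Theorem \ref{three} is proved in Section \ref{secthree}, and Theorem \ref{constant} in Section \ref{secconst}. Section \ref{conc} lists some open problems.

We write $d_G(v)$ for the degree and $N_G(v)$ for the neighbourhood of $v$ in $G$. The numbers $1,\ldots,k$ are called \emph{colours}. Asymptotic notation refers to $k\to\infty$ unless stated otherwise. We will use the standard fact that a graph of maximum degree at most $\Delta$ is a subgraph of a $\Delta$-regular graph.

\section{Preliminaries}\label{tools}
\subsection{Fractional decompositions}
We need the matroid partition theorem in the following form.

\begin{Theorem}[\cite{ef}]\label{edmonds}
Let $M_1,\ldots,M_k$ be matroids on a set $E$, with rank functions $r_1,\ldots,r_k$. If $|S|\leq\sum_a r_a(S)$ for all $S\subseteq E$, then $E$ can be partitioned into sets $I_1,\ldots,I_k$ with $I_a$ independent in $M_a$.
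\end{Theorem}

Let $F_1,\ldots,F_k$ be edge-disjoint spanning forests of a graph $G$, not necessarily connected, and let $D$ be the spanning subgraph formed by the remaining edges. The components of $F_a$ are the \emph{pieces} of colour $a$. Each edge $vw$ of $D$ gives two \emph{arcs}, $(v,w)$ and $(w,v)$. A \emph{weighting} assigns numbers $\omega_a(v,w)\geq0$ to every arc so that $\sum_a\omega_a(v,w)=1$. The \emph{host} $H_a$ consists of $F_a$ and all edges $vw$ of $D$ with $\omega_a(v,w)+\omega_a(w,v)>0$.

For a nonempty set $K$ of pieces of colour $a$, let $V(K)$ be the set of their vertices, and let $\omega_a(K)$ be the total $\omega_a$-weight of the arcs with both ends in $V(K)$. We call $K$ \emph{overloaded} if $\omega_a(K)>2(|K|-1)$.

\begin{Lemma}\label{fractional}
If no set of pieces is overloaded, then $G$ decomposes into forests $T_1,\ldots,T_k$ with $F_a\subseteq T_a\subseteq H_a$.
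\end{Lemma}
\begin{proof}
Call a set $I\subseteq E(D)$ independent in $M_a$ if $I\subseteq E(H_a)$ and $F_a+I$ is a forest. This defines a matroid on $E(D)$. Let $S\subseteq E(D)$, and group the pieces of colour $a$ into classes according to the components of $F_a+(S\cap E(H_a))$. Summing over the classes $K$, we get
\[
\sum_{vw\in S}\bigl(\omega_a(v,w)+\omega_a(w,v)\bigr)\leq\sum_K\omega_a(K)\leq\sum_K2(|K|-1)=2r_a(S).
\]
The sum of the left side over all colours is $2|S|$, so Theorem \ref{edmonds} applies.
\end{proof}

\subsection{Two forms of the Local Lemma}
\begin{Lemma}\label{conc-lemma}
Let $C$ be fixed and $k$ large. Consider finitely many random variables determined by independent trials. Suppose that each variable depends on at most $Ck$ trials, that changing one trial changes it by at most $C$, and that each trial affects at most $k^C$ variables. Then there is an outcome in which every variable is within $k^{2/3}$ of its expectation.
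\end{Lemma}
\begin{proof}
By the bounded differences inequality, each variable deviates by more than $k^{2/3}$ with probability at most $2\exp(-2k^{1/3}/C^3)$. It shares a trial with at most $Ck^{C+1}$ others, so the symmetric Local Lemma \cite{as} applies.
\end{proof}

Next, let $\pi_i:X_i\to Y_i$ be finitely many independent uniformly random bijections, where we regard all the sets $X_i$ and $Y_i$ as disjoint. An \emph{assignment} is an event $\pi_i(x)=y$, and it \emph{uses} $x$ and $y$. A \emph{pattern} is a nonempty set $B$ of assignments that can hold simultaneously, and $\PP(B)$ is the probability that they do. Given $0<\mu\leq1/2$, the \emph{cost} of $B$ is $\PP(B)e^{4\mu|B|}$.

\begin{Lemma}\label{perm}
Let $\mathcal B$ be a family of patterns. Suppose that, for every element $z$ of any $X_i$ or $Y_i$, the patterns of $\mathcal B$ that use $z$ have total cost at most $\mu$. Then the bijections can be chosen so that no pattern of $\mathcal B$ holds.
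\end{Lemma}
\begin{proof}
Joining two patterns when they use a common element gives a negative dependency graph; see Lu and Sz\'ekely \cite{ls}, and Harris and Srinivasan \cite{hs} for several bijections. Let $x_B\leq1/2$ be the cost of $B$. As $B$ uses $2|B|$ elements, the product of $1-x_{B'}$ over its neighbours $B'$ is at least $\exp(-2\sum x_{B'})\geq e^{-4\mu|B|}=\PP(B)/x_B$. This is the condition of the lopsided Local Lemma.
\end{proof}

The assignments that use a given element have total probability $1$. Hence, if for every assignment $\alpha$ the patterns of some type containing $\alpha$ have total cost at most $\beta\,\PP(\alpha)$, then that type contributes at most $\beta$ to each sum in Lemma \ref{perm}.

\section{Forests of maximum degree three}\label{secthree}
In this section we prove Theorem \ref{three}. Let $k=\lceil\Delta/2\rceil+1$. We may assume that $G$ is $(2k-2)$-regular. In Section \ref{approx} we cover most edges by $k$ linear forests with short paths. In Section \ref{constr} we attach the remaining edges fractionally to the ends of these paths. In Section \ref{avoid} we show that this can be done with subcubic hosts and without overloaded sets.

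\subsection{An approximate decomposition}\label{approx}
Given linear forests $F_1,\ldots,F_k$, we write $P_a(v)$ for the piece of colour $a$ containing $v$, and $|P_a(v)|$ for its number of vertices. We call $v$ an \emph{$a$-end} if $d_{F_a}(v)\leq1$.

\begin{Proposition}\label{start}
For every sufficiently small $p>0$ there is an $L$ such that, for large $k$, every $(2k-2)$-regular graph $G$ has edge-disjoint spanning linear forests $F_1,\ldots,F_k$ with the following properties, where $D$ is the graph of the remaining edges.
\begin{enumerate}[(i)]
\item Every piece has fewer than $L$ vertices, and $1.98pk\leq d_D(v)\leq2.02pk$ for every vertex $v$.
\item For every vertex $v$, we have $\sum_a(2-d_{F_a}(v))|P_a(v)|\leq2.02k$.
\item For every vertex $w$ and colour $a$, at most $7p^2k$ vertices of $N_D(w)$ are $a$-ends.
\item For every edge $vw$ of $G$, there are at most $5p^2k$ colours $a$ such that $v$ and $w$ are both $a$-ends or $w\in P_a(v)$.
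\item For every set $U$ of at most $1.1k$ vertices, at most $400/p^2$ vertices $v$ satisfy $|N_D(v)\cap U|>0.6\,d_D(v)$.
\end{enumerate}
\end{Proposition}

Short cycles are excluded below by a random labelling modulo a prime, as in the proof of Alon's theorem in \cite{as}. An additional mixing step spreads the ends evenly over the colours, which is needed for (iii).

\begin{proof}
Let $L$ be a prime that is sufficiently large in terms of $p$. In this proof, \emph{bounded} means bounded in terms of $p$ and $L$.

\medskip\noindent\textbf{Step 1: Blocks.}
Orient $G$ so that all in- and out-degrees are $k-1$. By Lemma \ref{conc-lemma}, there is a labelling $\ell:V(G)\to\mathbb Z_L$ such that every vertex has $k/L+O(k^{2/3})$ out-neighbours and in-neighbours with each label. An edge directed from $v$ to $w$ has \emph{shift} $\ell(w)-\ell(v)$. We view it as an edge $v^+w^-$ of a bipartite graph with two copies $v^+,v^-$ of each vertex $v$.

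Let $m=\lfloor k/L^3\rfloor$. For each $s\neq0$, divide the edges of shift $s$ into $m$ \emph{blocks}, so that every copy has degree between $L^2-1$ and $L^2+1$ in each block. To do so, split each copy into vertices of degree $m$ and at most one of smaller degree, and apply K\H{o}nig's edge-colouring theorem. Distribute the $k$ colours as evenly as possible among the $(L-1)m$ blocks. Each block receives $L^2+L+1$ or $L^2+L+2$ colours, and each shift receives at most $2k/L$. By K\H{o}nig's theorem, we can properly colour the edges of each block with its colours. Every copy then misses at most a fraction $2/L$ of the colours of each block. The edges of shift $0$ stay uncoloured.

\medskip\noindent\textbf{Step 2: Mixing.}
Consider a block and a vector indexed by its colours. To \emph{average} a pair of colours is to replace the two entries by their mean. Averaging all pairs in some order applies a doubly stochastic matrix with positive entries. Hence there is a sequence of at most $R$ pairs, with $R\geq1$ bounded, whose averaging brings every entry of any $\{0,1\}$-vector within $1/L$ of the mean of the vector. Let $\eta=1/(2RL)$.

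For each pair $\{a,a'\}$ of the sequence in turn, do the following. First uncolour every edge of colour $a$ or $a'$ independently with probability $\eta$. Then, in each component of the subgraph with these two colours that has at most $\eta^{-2}$ edges, exchange the colours with probability $1/2$. The coin for a component is one attached to its first edge in some fixed order.

The colouring stays proper. A given copy lies in a component with more than $\eta^{-2}$ edges with probability at most $2(1-\eta)^{\eta^{-2}/2}\leq\eta$. So one round averages the probabilities that this copy misses $a$ and $a'$, up to an error of $2\eta$. At the end, every copy misses every colour with probability at most $2/L+1/L+2R\eta=4/L$.

\medskip\noindent\textbf{Step 3: Cutting.}
\emph{Mark} every edge of $G$ independently with probability $p$, and uncolour the marked edges. In $G$, each colour class now consists of directed paths and cycles, and the length of each cycle is divisible by $L$. Uncolour every monochromatic component with at least $L$ vertices, and let $F_a$ be what remains of colour $a$. This last operation affects a given vertex in a given colour with probability at most $2(1-p)^{(L-1)/2}\leq1/L$.

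\medskip\noindent\textbf{Step 4: Estimates.}
Regard all the coins of an edge as one trial. Each block has bounded degree, and $P_a(v)$ is determined by the trials within bounded distance of $v$ in the block of $a$. So each quantity considered below is a sum of $O(k)$ bounded terms, where each term depends on boundedly many trials and each trial affects boundedly many terms. Also, each trial affects only polynomially many of the quantities. By Lemma \ref{conc-lemma}, we may assume that all of them are within $k^{2/3}$ of their expectations.

The probability that $v$ has no outgoing edge in $F_a$ is between $p$ and $p+5/L$, and the same holds for incoming edges. Since
\begin{equation}\label{slots}
\sum_a(2-d_{F_a}(v))=d_D(v)+2,
\end{equation}
this gives (i). The number of marked edges at $v$ has expectation $p(2k-2)$, so at most $11k/L$ edges of $D$ at $v$ are unmarked.

For (ii), condition on the outcome of Step 2. Suppose that the outgoing edge of colour $a$ at $v$ is absent or marked. Then $|P_a(v)|-1$ is at most the number of consecutive unmarked edges of colour $a$ that precede $v$, so $|P_a(v)|$ has conditional expectation at most $1/p$. If instead the outgoing edge was removed in the last operation, then $|P_a(v)|=1$. The same applies to the incoming edge. Thus the sum in (ii) has expectation at most $2k\bigl((p+4/L)/p+1/L\bigr)<2.01k$.

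For (iii), a vertex is an $a$-end with probability at most $3p$. This event is independent of the marks outside the block of $a$. So the expected number of marked edges $vw$ for which $v$ is an $a$-end is at most $6p^2k+O(1)$. Unmarked edges of $D$ add at most $11k/L$.

For (iv), the edge $vw$ has at most one colour after Step 2, and in every other colour the edges at $v$ and at $w$ are distinct. Hence the expected number of colours $a$ for which both are $a$-ends is at most $(4p^2+20/L)k+1$. If $w$ lies in $P_a(v)$ at distance $j$ from $v$, then $1\leq j<L$, the $j$ edges between them are unmarked, and the shift $s$ of $a$ satisfies $\pm js=\ell(w)-\ell(v)$. Given $j$ and the sign, at most one $s$ does so. The expected number of such colours is therefore at most $2(2k/L)\sum_{j\geq1}(1-p)^j\leq4k/(pL)$.

For (v), define $\xi_v\in\mathbb R^{V(G)}$ by setting $\xi_v(w)$ to $1-p$ if $vw$ is a marked edge, to $-p$ if it is an unmarked edge, and to $0$ otherwise. Then $\|\xi_v\|^2\leq2k$. For $v\neq v'$, the product $\langle\xi_v,\xi_{v'}\rangle$ has expectation $0$, so it is at most $k^{2/3}$. Let $A$ be the set of vertices counted in (v). Each $v\in A$ has at least $1.18pk$ marked edges to $U$, so $\langle\xi_v,\mathbf 1_U\rangle\geq0.08pk$. The Cauchy--Schwarz inequality gives
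\[
(0.08pk|A|)^2\leq|U|\,\Bigl\|\sum_{v\in A}\xi_v\Bigr\|^2\leq1.1k\bigl(2k|A|+k^{2/3}|A|^2\bigr),
\]
and hence $|A|\leq400/p^2$ for large $k$.
\end{proof}

\subsection{The construction}\label{constr}
Fix $p$ small, in particular with $p\leq\varepsilon/2$, and take $F_1,\ldots,F_k$ and $D$ from Proposition \ref{start}. The labels (i)--(v) refer to that proposition.

Give each vertex $v$ exactly $2-d_{F_a}(v)$ \emph{slots} of colour $a$. These slots belong to the piece $P_a(v)$ and have \emph{size} $|P_a(v)|$. Every piece has two slots, and by \eqref{slots} there are $d_D(v)+2$ slots at $v$. Arrange the slots at $v$ in two sequences, so that slots of the same colour are consecutive in one sequence and the total sizes of the sequences differ by at most $L$. By (i) and (ii), each sequence has at least two slots and total size at most $1.02k$.

Consider one sequence, with slots $1,\ldots,n$. We divide one unit of \emph{slack} among them: the first and the last slot receive $1/40$ each, and the remaining $19/20$ is divided among all $n$ slots in proportion to their sizes. Let $S_i$ be the total slack of slots $1,\ldots,i$.

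For $1\leq i\leq n-1$, create a \emph{position} between slots $i$ and $i+1$. It gives weight $1-S_i$ to slot $i$ and weight $S_i$ to slot $i+1$. Both weights are at least $1/40$. Observe that the weight received by a slot is exactly $1$ minus its slack. We also put a \emph{dummy position} before the first slot and another after the last; these give no weight. A position \emph{serves} the pieces and the colours of the slots next to it. Counting dummies, a piece is served by three positions if it is a single vertex, and by four otherwise.

There are exactly $d_D(v)$ non-dummy positions at $v$. Let $\pi_v$ be a bijection from them to $N_D(v)$; we call $\pi_v(x)$ the \emph{value} of $x$. Define $\omega_a(v,\pi_v(x))$ to be the total weight that $x$ gives to slots of colour $a$. This is a weighting for every choice of the bijections.

Let $K$ be a set of pieces of colour $a$. A position serving $K$ is \emph{internal} if it has a value and this value lies in $V(K)$. Each internal position \emph{leads} from the piece of $K$ that it serves to the piece containing its value.

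\begin{Claim}\label{minimal}
Let $K$ be an inclusion-minimal overloaded set, and let $m=|K|$. Then $|V(K)|<1.1k$. Of the positions serving $K$, at least $2m-1$ are internal and fewer than $80$ are not. Every piece of $K$ can be reached from every other along internal positions.
\end{Claim}
\begin{proof}
Let $s(K)$ be the total slack of the slots of $K$, and let $t(K)$ be the weight given to these slots by non-internal positions. Then $\omega_a(K)=2m-s(K)-t(K)$, so $K$ is overloaded if and only if $s(K)+t(K)<2$.

We have $s(K)\geq2\cdot\frac{19}{20}|V(K)|/(1.02k)$, which gives $|V(K)|<1.1k$. Every non-internal position accounts for at least $1/40$ in $s(K)+t(K)$; for a dummy, this is the extra slack of the slot next to it. So there are fewer than $80$ of them. Every internal position adds at most $1$ to $\omega_a(K)>2m-2$, so there are at least $2m-1$ of them.

Finally, suppose that no internal position leads from a nonempty proper subset $K'$ to $K\setminus K'$. Then $s(K')+t(K')\leq s(K)+t(K)<2$, contradicting minimality.
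\end{proof}

\subsection{Choosing the bijections}\label{avoid}
Choose the bijections $\pi_v$ independently and uniformly at random, and let $\mu=1/1000$. The following patterns are \emph{bad}.
\begin{description}
\item[Type 1.] An assignment $\pi_v(x)=w$, where $x$ serves a colour $a$, and $w$ is an $a$-end or lies in $P_a(v)$.
\item[Type 2.] Two assignments $\pi_v(x)=w$ and $\pi_{v'}(x')=w$, where $v\neq v'$, and $x$ and $x'$ serve a common colour.
\item[Type 3.] For a set $K$ of $m\geq2$ pieces of one colour, an assignment of values in $V(K)$ to some of the positions serving $K$, such that the conclusions of Claim \ref{minimal} hold with these as the internal positions.
\end{description}

\begin{Claim}\label{costs}
If $p$ is small and $k$ is large, the bad patterns satisfy the condition of Lemma \ref{perm}.
\end{Claim}
\begin{proof}
An assignment at $v$ has probability $1/d_D(v)\leq1/(1.98pk)$. A position serves at most two colours, and at most three positions at a vertex serve a given colour.

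By (i) and (iii), a given position is used by at most $2(7p^2k+L)$ patterns of Type 1. By (iv), a given element of $N_D(v)$ is used by at most $15p^2k$ of them. By (iii), a given assignment lies in at most $42p^2k$ patterns of Type 2. So Types 1 and 2 contribute at most an absolute constant times $p$ to each sum in Lemma \ref{perm}. We take $p$ so small that this is at most $\mu/2$.

It remains to show that the patterns of Type 3 containing a given assignment $\alpha$ have total cost $o(1)\PP(\alpha)$. Let $x$ be the position of $\alpha$, and fix one of the colours it serves. Fix also $m$.

We explore a pattern as follows. Start a list with the piece served by $x$. Examine the positions serving listed pieces one at a time, in a fixed order beginning with $x$. A step is \emph{skipped} if its position is not in the pattern. Otherwise it is a \emph{hit} if its value lies in a listed piece, and \emph{new} if not; after a new step, the piece containing the value is added to the list. By the reachability condition, all of $K$ is listed in the end. There are between $3m$ and $4m$ steps. Exactly $m-1$ of them are new, fewer than $80$ are skipped, and at least $m$ are hits.

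Fix which steps are skipped, in at most $(4m+1)^{80}$ ways. Run the exploration with $\alpha$ as its first step, giving every later unskipped position at a vertex $v$ an independent uniform value in $N_D(v)$. Let $q_m$ be an upper bound on the probability that this produces a pattern of Type 3 with $m$ pieces. Such a pattern has at most $4m$ assignments, at most three of them at any vertex, so its true probability exceeds its probability under independent values by a factor of at most $(1+o(1))^{4m}$. The total cost of the patterns of Type 3 containing $\alpha$ is therefore at most
\begin{equation}\label{sum}
2\,\PP(\alpha)\sum_{m\geq2}(4m+1)^{80}\,e^{(16\mu+o(1))m}\,q_m .
\end{equation}

First let $m\leq\sqrt k$. While at most $m$ pieces are listed, a step is a hit with conditional probability at most $mL/(1.98pk)\leq k^{-1/3}$. At least $m-1$ steps after the first must be hits, so we may take $q_m=2^{4m}k^{-(m-1)/3}$. These terms contribute $o(1)$ to the sum in \eqref{sum}.

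Now let $m>\sqrt k$. Call a step at a vertex $v$ \emph{ordinary} if it is neither first nor skipped, and at most $0.6\,d_D(v)$ vertices of $N_D(v)$ lie in the pieces listed so far. An ordinary step is new with conditional probability at least $0.4$. If the exploration produces a pattern of Type 3, then (v), applied to $U=V(K)$, shows that all but $C=81+1200/p^2$ steps are ordinary. So there are at least $3m-C$ ordinary steps, of which fewer than $m$ are new. By Hoeffding's inequality, this has probability at most
\[
\exp\Bigl(-\frac{2(0.2m)^2}{3m}+O(1)\Bigr)\leq e^{-m/40}.
\]
Since $16\mu<1/40$, these terms also contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Claim \ref{costs} and Lemma \ref{perm}, we can choose the bijections so that no bad pattern holds. By Claim \ref{minimal}, a minimal overloaded set would give a pattern of Type 1 if it had one piece, and of Type 3 otherwise. So no set is overloaded, and Lemma \ref{fractional} gives a decomposition into forests $T_a$ with $F_a\subseteq T_a\subseteq H_a$.

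We check that $H_a$ is subcubic. Let $w$ be a vertex. If $d_{F_a}(w)=2$, then no position at $w$ serves $a$. As no pattern of Type 2 holds, at most one position serving $a$ has value $w$. If $d_{F_a}(w)\leq1$, then at most $3-d_{F_a}(w)$ positions at $w$ serve $a$. As no pattern of Type 1 holds, no position serving $a$ has value $w$. In both cases $d_{H_a}(w)\leq3$.

Finally, a vertex $w$ has degree $3$ in $T_a$ only if $T_a$ contains an edge of $D$ at $w$. This happens for at most $d_D(w)\leq2.02pk\leq\varepsilon\Delta$ colours.
\end{proof}

\section{Forests of bounded degree}\label{secconst}
In this section we prove Theorem \ref{constant}. Let $k=\lceil(\Delta+1)/2\rceil$. We may assume that $G$ is $(2k-1)$-regular. We may also assume that $k$ is large, since for bounded $k$ any decomposition into $k$ forests will do.

We apply Lemma \ref{fractional} with all the $F_a$ edgeless, so the pieces are single vertices. Each vertex now has only one unit of slack, and random choices alone do not keep sets that are almost cliques from being overloaded. Section \ref{dense} prepares some fixed choices that handle these sets. Section \ref{constr2} defines the weighting, and Section \ref{avoid2} completes the proof.

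\subsection{Dense sets}\label{dense}
The grouping of dense sets below is in the spirit of Reed's decomposition \cite{reed}. Let $\gamma=10^{-4}$. A nonempty set $K$ of vertices is \emph{dense} if $|K|<2k$ and at most $\gamma k|K|$ edges leave $K$.

\begin{Proposition}\label{cores}
There are pairwise disjoint vertex sets, called \emph{cores}, such that:
\begin{enumerate}[(a)]
\item every core $Q$ has at most $2.01k$ vertices, every vertex of $Q$ has at least $1.19k$ neighbours in $Q$, and every other vertex has at most $1.21k$ neighbours in $Q$;
\item every dense set $K$ has $|K|\geq(2-\gamma)k$, and $|K\setminus Q|\leq k/100$ for some core $Q$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $K$ be dense. Each of its vertices has at least $2k-|K|$ neighbours outside $K$, so $|K|\geq(2-\gamma)k$. At most $2\gamma k^2$ edges leave $K$. A vertex of $K$ has at most as many non-neighbours in $K$ as neighbours outside $K$, so $K$ spans at most $\gamma k^2$ non-edges.

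Let $Q(K)$ be the set of vertices of $G$ with at least $1.2k$ neighbours in $K$. Counting the edges that leave $K$ gives $|K\setminus Q(K)|\leq3\gamma k$ and $|Q(K)\setminus K|\leq2\gamma k$. So $Q(K)$ satisfies (a). As cores, take a maximal family of pairwise disjoint sets of this form.

For any dense set $K$, the set $Q(K)$ meets some core $Q(K')$. A common vertex has at least $0.4k$ neighbours in $K\cap K'$. Each pair consisting of a vertex of $K\cap K'$ and a vertex of $K\setminus K'$ is either a non-edge in $K$ or an edge leaving $K'$. Hence $0.4k\,|K\setminus K'|\leq3\gamma k^2$, and so $|K\setminus Q(K')|\leq11\gamma k\leq k/100$.
\end{proof}

For each colour, we now designate some arcs. By (a) and repeated use of Dirac's theorem, every core $Q$ spans $\lceil k/20\rceil$ edge-disjoint Hamilton cycles, which we orient cyclically. Divide the colours into $20$ \emph{classes} of size at most $\lceil k/20\rceil$. Give each colour one of these cycles, so that colours in the same class get different cycles. Its arcs are the \emph{cycle arcs} of that colour in $Q$.

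If $|Q|<2k$, then every vertex of $Q$ has a neighbour outside $Q$. Choose $k$ arcs leaving $Q$ with distinct tails, and call them \emph{exits}. We assign the exits of each such core bijectively to the colours, so that every vertex is the head of at most two exits of each colour. For this, consider the bipartite multigraph that joins each core to the heads of its exits, split every head into two vertices of degree at most $k$, and apply K\H{o}nig's theorem.

\subsection{The construction}\label{constr2}
Consider positions $1,\ldots,2k-1$. Position $2a-1$ is the \emph{private} position of colour $a$ and gives weight $1$ to it. For $a<k$, position $2a$ gives weight $1-a/k$ to colour $a$ and weight $a/k$ to colour $a+1$. A position \emph{serves} the colours to which it gives weight. Every colour is served by at most three positions and receives total weight $2-1/k$.

Let $r$ be a large absolute constant. Each vertex $v$ has $r+21$ copies of these positions, and a bijection from each copy to $N_G(v)$. The first $21$ copies are \emph{special}, and their weights are multiplied by $1/200$. The other $r$ copies are \emph{ordinary}, and their weights are multiplied by $179/(200r)$. Let $\omega_a(v,w)$ be the total weight given to colour $a$ by the positions at $v$ with value $w$. This is a weighting.

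Some values in the special copies are \emph{prescribed}. If $(v,w)$ is a cycle arc of a colour $a$ in the $i$th class, then the private position of $a$ in the $i$th copy at $v$ has value $w$. If $(v,w)$ is an exit of colour $a$, then the private position of $a$ in the $21$st copy at $v$ has value $w$. These prescriptions are consistent, and they leave at least $1.9k$ positions free in each copy. Subject to them, we choose all bijections independently and uniformly.

For a colour $a$, let $\Gamma_a$ be the multigraph on $V(G)$ with one edge $vw$ for every possible assignment of a value $w$ to a position at $v$ that serves $a$. The \emph{mass} of this edge is the probability of the assignment, which is $1$ if the assignment is prescribed. At most three prescribed assignments serving $a$ have a given value. So the total mass of the edges at any vertex is at most $3(r+21)+4(r+21)+3\leq10r$.

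The mass of a tree in $\Gamma_a$ is the product of the masses of its edges. By Cayley's formula, the trees on $m$ vertices containing a given vertex have total mass at most
\begin{equation}\label{trees}
\frac{m^{m-1}}{m!}(10r)^{m-1}\leq(30r)^m .
\end{equation}
By deleting the edge, we see that those containing a given edge $\alpha$ have total mass at most $\PP(\alpha)\,m\,(30r)^m$.

\subsection{Choosing the bijections}\label{avoid2}
Let $\mu=\gamma/100$. A pattern of one of the first three types below consists of the non-prescribed assignments of a tree in some $\Gamma_a$, together with \emph{further} assignments. We write $Z$ for the vertex set of the tree and $m=|Z|$. The further assignments concern ordinary positions at vertices of $Z$ that serve $a$ and are not used by the tree.
\begin{description}
\item[Type A.] We have $m<2/\gamma$, and there are two further assignments, both with values in $Z$.
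\item[Type B.] We have $m\leq k/100$. All but at most $2\gamma rm$ of the private positions available for further assignments are given values in $Z\cup Q$, where $Q$ is empty or a core disjoint from $Z$.
\item[Type C.] We have $k/100<m<2k$, and $Z$ is not dense. All but at most $3r$ of the private positions available for further assignments are given values in $Z$.
\item[Type D.] The pattern consists of $\Lambda$ non-prescribed assignments that serve a common colour and have a common value. Here $\Lambda$ is a constant, large in terms of $r$.
\end{description}

\begin{Claim}\label{costs2}
If $r$, then $\Lambda$, and then $k$ are chosen large enough, these patterns satisfy the condition of Lemma \ref{perm}.
\end{Claim}
\begin{proof}
Fix a non-prescribed assignment $\alpha$. The patterns of Type D containing $\alpha$ have total cost at most $2\PP(\alpha)e^{4\mu\Lambda}(10r)^{\Lambda-1}/(\Lambda-1)!$, which is at most $\mu\PP(\alpha)/4$.

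A pattern of another type has at most $(r+1)m$ assignments, and at most three of them concern any one bijection. So we may treat its assignments as independent, at the price of a factor $e^{o(m)}$. For a fixed type, let $q_m$ be an upper bound, valid for every fixed tree on $m$ vertices, on the total probability of the possible further assignments other than $\alpha$. The assignment $\alpha$ serves at most two colours, and it is either in the tree or a further assignment. By \eqref{trees}, the patterns of this type containing $\alpha$ have total cost at most
\begin{equation}\label{sum2}
\PP(\alpha)\sum_m4m\,(30r)^m\,e^{4\mu(r+1)m+o(m)}\,q_m .
\end{equation}

For Type A, the number $m$ is bounded, and some further assignment other than $\alpha$ must have its value in $Z$. So we may take $q_m=O(1/k)$.

For Type B, we may take $Q$ to be empty unless some further assignment has its value in $Q$. In that case this value determines $Q$. Given $Q$, Proposition \ref{cores}(a) shows that each of the other positions has its value in $Z\cup Q$ with probability at most $1.22k/(2k-1)<2/3$. Choosing the position that determines $Q$ and the omitted positions, we may take
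\[
q_m=(rm+1)\sum_{j\leq2\gamma rm}\binom{rm}{j}\,(2/3)^{rm-2\gamma rm-m-2}\leq e^{-rm/3}.
\]

For Type C, an ordinary position at a vertex with $t$ neighbours outside $Z$ has its value in $Z$ with probability at most $e^{-t/(2k)}$. As $Z$ is not dense, the product of these bounds over all $rm$ ordinary private positions of colour $a$ at $Z$ is at most $e^{-\gamma rm/2}$. We must leave out at most $m+3r$ of these factors, and each is at least $e^{-1}$. So we may take
\[
q_m=(rm+1)^{3r}\,e^{-\gamma rm/2+m+3r}\leq e^{-\gamma rm/3},
\]
where the inequality uses $m>k/100$.

Since $4\mu=\gamma/25$, in each of the three cases the expression \eqref{sum2} is at most $\mu\PP(\alpha)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
By Claim \ref{costs2} and Lemma \ref{perm}, we can choose the bijections so that no pattern of Types A--D holds. As no pattern of Type D holds, every host has maximum degree at most $3(r+21)+\Lambda+3$. By Lemma \ref{fractional}, it remains to show that no set is overloaded.

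Suppose that $K$ is a minimal overloaded set in colour $a$, and let $m=|K|$. Then $m\geq2$, and $H_a[K]$ is connected by minimality. Choose a spanning tree of it, viewed as a tree in $\Gamma_a$ whose assignments hold. Let $t$ be the total $\omega_a$-weight of the arcs leaving $K$. Since $\omega_a(K)=(2-1/k)m-t$, we have
\begin{equation}\label{leave}
t<2-m/k .
\end{equation}
In particular $m<2k$. Also, fewer than $3r$ of the ordinary private positions of colour $a$ at $K$ have values outside $K$.

\medskip\noindent\textbf{Case 1: $m<2/\gamma$.}\\
The special copies contribute at most $0.21m$ to $\omega_a(K)>2(m-1)\geq m$. So more than $0.79rm\geq m+1$ ordinary positions at $K$ that serve $a$ have values in $K$. This gives a pattern of Type A.

\medskip\noindent\textbf{Case 2: $m\geq2/\gamma$ and $K$ is not dense.}\\
If $m\leq k/100$, then $3r\leq2\gamma rm$ and we get a pattern of Type B with $Q=\emptyset$. Otherwise we get a pattern of Type C.

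\medskip\noindent\textbf{Case 3: $K$ is dense.}\\
By Proposition \ref{cores}(b) and \eqref{leave}, we have $t<\gamma<1/200$. So no cycle arc or exit of colour $a$ leaves $K$. Let $Q$ be a core with $|K\setminus Q|\leq k/100$. As $K$ meets $Q$, the cycle arcs force $Q\subseteq K$. Hence $|Q|<2k$, and $K$ also contains the head of the exit of colour $a$ from $Q$. So $K\setminus Q$ is nonempty. Let $Z$ be the vertex set of a component of $H_a[K\setminus Q]$. If a position at $Z$ that serves $a$ has its value outside $Z\cup Q$, then this value is outside $K$. Since $t<\gamma$, this happens for fewer than $2\gamma r$ of the ordinary private positions. This gives a pattern of Type B.

\medskip
In each case we have a contradiction, which completes the proof.
\end{proof}

\section{Conclusion}\label{conc}
We have shown that, for large even $\Delta$, the number of forests predicted by the Linear Arboricity Conjecture can be attained with maximum degree $3$, and that for every $\Delta$ it can be attained with bounded maximum degree. The conjecture itself does not follow from this method. Lemma \ref{fractional} controls degrees only through the hosts, and hosts of maximum degree $2$ that cover a regular graph have almost no room to overlap.

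The most immediate question is whether the two theorems can be merged.

\begin{Problem}
Does every graph of maximum degree $\Delta$ decompose into $\lceil(\Delta+1)/2\rceil$ forests of maximum degree at most $3$?
\end{Problem}

Theorem \ref{three} leaves open the odd values of $\Delta$ and finitely many even ones. For odd $\Delta$, the argument of Section \ref{secthree} has only half as much slack, and dense sets would have to be handled with very few free positions.

Our proofs also do not bound the sizes of the components. A bound linear in $\Delta$ would be of the best possible order, and it would be an analogue for all degrees of Thomassen's theorem \cite{thomassen}.

\begin{Problem}
Is there a constant $c$ such that every graph of maximum degree $\Delta$ decomposes into $\lceil(\Delta+1)/2\rceil$ forests of maximum degree at most $c$, all of whose components have at most $c\Delta$ edges?
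\end{Problem}

Finally, we used that a small set of vertices in a simple regular graph sends most of its edges to the outside. This fails in multigraphs, where we know of no improvement on the logarithmic bound in \cite{hoersch}.

\begin{Problem}
Is there a constant $c$ such that every multigraph $G$ that decomposes into $k$ forests has such a decomposition in which each vertex $v$ has degree at most $d_G(v)/k+c$ in each forest?
\end{Problem}

\begin{thebibliography}{BMM+23}

\bibitem[AEH80]{aeh}
Jin Akiyama, Geoffrey Exoo, and Frank Harary.
\newblock Covering and packing in graphs {III}: Cyclic and acyclic invariants.
\newblock {\em Mathematica Slovaca}, 30:405--417, 1980.

\bibitem[Alo88]{alon}
Noga Alon.
\newblock The linear arboricity of graphs.
\newblock {\em Israel Journal of Mathematics}, 62:311--325, 1988.

\bibitem[AS16]{as}
Noga Alon and Joel~H. Spencer.
\newblock {\em The Probabilistic Method}.
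\newblock Wiley, fourth edition, 2016.

\bibitem[BMM+23]{banerjee}
Agnijo Banerjee, Jo\~ao~Pedro Marciano, Adva Mond, Jan Petr, and Julien Portier.
\newblock The complexity of decomposing a graph into a matching and a bounded linear forest.
\newblock arXiv:2304.03256, 2023.

\bibitem[CDG+25]{christoph}
Micha Christoph, Nemanja Dragani\'c, Ant\'onio Gir\~ao, Eoin Hurley, Lukas Michel, and Alp M\"uyesser.
\newblock New bounds for linear arboricity and related problems.
\newblock arXiv:2507.20500, 2025.

\bibitem[CHM23]{chm}
Rutger Campbell, Florian H\"orsch, and Benjamin Moore.
\newblock Decompositions into two linear forests of bounded lengths.
\newblock arXiv:2301.11615, 2023.

\bibitem[EF65]{ef}
Jack Edmonds and D.~R. Fulkerson.
\newblock Transversals and matroid partition.
\newblock {\em Journal of Research of the National Bureau of Standards}, 69B:147--153, 1965.

\bibitem[FFJ18]{ffj}
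Asaf Ferber, Jacob Fox, and Vishesh Jain.
\newblock Towards the linear arboricity conjecture.
\newblock arXiv:1809.04716, 2018.

\bibitem[H\"or21]{hoersch}
Florian H\"orsch.
\newblock Globally balancing spanning trees.
\newblock arXiv:2110.13726, 2021.

\bibitem[HS17]{hs}
David~G. Harris and Aravind Srinivasan.
\newblock A constructive {L}ov\'asz {L}ocal {L}emma for permutations.
\newblock {\em Theory of Computing}, 13(17):1--41, 2017.

\bibitem[Kno94]{knor}
Martin Knor.
\newblock Note on linear arboricity.
\newblock {\em Mathematica Slovaca}, 44(1):117--122, 1994.

\bibitem[LP20]{lp}
Richard Lang and Luke Postle.
\newblock An improved bound for the linear arboricity conjecture.
\newblock arXiv:2008.04251, 2020.

\bibitem[LS07]{ls}
Linyuan Lu and L\'aszl\'o Sz\'ekely.
\newblock Using {L}ov\'asz {L}ocal {L}emma in the space of random injections.
\newblock {\em Electronic Journal of Combinatorics}, 14:R63, 2007.

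\bibitem[Mis25]{mishra}
Tapas~Kumar Mishra.
\newblock The linear arboricity conjecture for graphs with large girth.
\newblock arXiv:2512.11240, 2025.

\bibitem[NW64]{nash}
Crispin St.~J.~A. Nash-Williams.
\newblock Decomposition of finite graphs into forests.
\newblock {\em Journal of the London Mathematical Society}, 39:12, 1964.

\bibitem[P\'er84]{peroche}
B.~P\'eroche.
\newblock {NP}-completeness of some problems of partitioning and covering in graphs.
\newblock {\em Discrete Applied Mathematics}, 8(2):195--208, 1984.

\bibitem[Ree98]{reed}
Bruce Reed.
\newblock $\omega$, $\Delta$, and $\chi$.
\newblock {\em Journal of Graph Theory}, 27(4):177--212, 1998.

\bibitem[Tho99]{thomassen}
Carsten Thomassen.
\newblock Two-coloring the edges of a cubic graph such that each monochromatic component is a path of length at most 5.
\newblock {\em Journal of Combinatorial Theory, Series B}, 75(1):100--109, 1999.

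\bibitem[Tru91]{trusz}
Miros{\l}aw Truszczy\'nski.
\newblock Decompositions of graphs into forests with bounded maximum degree.
\newblock {\em Discrete Mathematics}, 98:207--222, 1991.

\end{thebibliography}
\end{document}
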